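# Sharp rate and sharp truncation threshold for the time discretization of quadratic BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the truncated backward Euler scheme of Chassagneux and Richou for BSDEs with quadratic generator and bounded terminal condition, for which they proved the order $\frac12-\varepsilon$. We obtain the order $\beta/2$ in every $L^p$ for $\beta$-Hölder terminal conditions, $0<\beta\le1$, and show that it is optimal. The diffusion coefficient may be unbounded and degenerate, the grid is arbitrary, and the Brownian increments need not be truncated. The estimate extends to path-dependent terminal conditions. It holds as long as the truncation level $N$ of the generator and the time step $h$ satisfy $N\sqrt h\le\kappa_0$, and this condition is sharp up to the value of $\kappa_0$. Indeed, for a geometric Brownian motion, the generator $z^2/2$ and a fixed bounded Lipschitz terminal function, the scheme diverges whenever $N\sqrt h\to\infty$. In particular, the classical untruncated scheme diverges.

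## 1. Introduction

This paper concerns the time discretization of backward stochastic differential equations (BSDEs) whose generator grows quadratically in $z$. The Lipschitz theory of Pardoux and Peng [15] was extended to such generators by Kobylanski [13], and exponential utility maximization is a standard application [8].

Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)_{t\le T}$. We consider the system

$$X_t=x_0+\int_0^tb(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s,\tag{1.1}$$

$$Y_t=\xi+\int_t^Tf(X_s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s,\qquad \xi=\Phi(X).\tag{1.2}$$

Here $X$ takes values in $\mathbb R^d$, $Y$ is real, and $\Phi$ is a Borel function on $C([0,T];\mathbb R^d)$, which carries the uniform norm. We speak of the *Markovian case* when $\xi=g(X_T)$. The following assumption is always in force.

**Assumption (H).** For some $K\ge1$, the functions $b$ and $\sigma$ are $K$-Lipschitz, the quantities $|x_0|$, $|b(0)|$, $|\sigma(0)|$, $|\Phi|$, $|f(\cdot,0,0)|$ are at most $K$, and

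$$|f(x,y,z)-f(x',y',z')|\le K\big[(1+|z|^2)|x-x'|+|y-y'|+(1+|z|+|z'|)|z-z'|\big].$$

In particular,

$$|f(x,y,z)|\le K(2+|y|+2|z|^2).\tag{1.3}$$

The assumptions of [3] imply (H). We require neither boundedness nor ellipticity of $\sigma$.

### 1.1. Known results on the discretization of quadratic BSDEs

For Lipschitz data, the scheme of Bouchard and Touzi [1] and Zhang [18], called the BTZ scheme, has order $1/2$. If $\sigma$ is bounded and $f,g$ are uniformly Lipschitz in $x$, then $Z$ is bounded, and a fixed truncation of $f$ reduces the quadratic case to the Lipschitz one [16, 17]. For unbounded $\sigma$, Imkeller and dos Reis [10] estimated the truncation error. Combined with the Lipschitz theory, their estimate gives a logarithmic rate.

Chassagneux and Richou [3] truncate the generator at a level of order $n^\alpha$, $0<\alpha<1/2$, where $n$ is the number of steps. They also truncate the normalized Brownian increments at $\log n$. In the Markovian case with $g$ Lipschitz, their Theorem 1.1 bounds the squared $L^2$ error by $C_\eta h^{1-\eta}$ for every $\eta>0$. They ask for an extension to irregular terminal conditions, and they leave open the behavior of the untruncated scheme.

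Likibi Pellat, Che Fonka and Menoukeu Pamen [14] obtain an order arbitrarily close to $1/2$ for additive noise, singular drifts and Lipschitz path-dependent terminal conditions. They report that the PhD thesis of Zhou reaches the order $1/2$ for such terminal conditions, with Lipschitz forward coefficients and an explicit variant of the scheme. We know that thesis only through [14, Section 1.1], and we claim no priority for the order $1/2$ in its setting.

For $\beta$-Hölder $g$, Gobet and Makhlouf [7] obtain the order $\beta/2$ on uniform grids when the generator is Lipschitz. For quadratic generators, Richou [16] obtains the order $\beta/2-\varepsilon$ on a special grid, under assumptions which include a bounded drift and a deterministic $\sigma$.

On the negative side, Cheridito and Stadje [4] give an example where a random walk approximation of a quadratic BSDE does not converge. Divergence caused by very unlikely regions of space is also known for forward Euler schemes with superlinear coefficients [9].

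### 1.2. Main results

Let $\pi=\{0=t_0<\dots<t_n=T\}$ be any grid. Put $h_i=t_{i+1}-t_i$, $h=\max_ih_i$, $\mathbb E_i=\mathbb E[\,\cdot\mid\mathcal F_{t_i}]$ and $G_i=(W_{t_{i+1}}-W_{t_i})/\sqrt{h_i}$. The forward Euler scheme is

$$X^\pi_0=x_0,\qquad X^\pi_{i+1}=X^\pi_i+h_ib(X^\pi_i)+\sqrt{h_i}\,\sigma(X^\pi_i)G_i .$$

For $R\in[1,\infty]$, let $G_i^R$ be $G_i$ with each coordinate projected on $[-R,R]$. For $N_i\in[1,\infty]$, let $\varphi_i$ be the projection on the centered ball of radius $N_i$. The value $\infty$ means no truncation. We set

$$N=\min_iN_i,\qquad \kappa=\max_iN_i\sqrt{h_i}.$$

**Definition 1.1.** Assume $Kh<1$, and let $\xi^\pi$ be $\mathcal F_T$-measurable with $|\xi^\pi|\le K$. In the Markovian case we take $\xi^\pi=g(X^\pi_n)$. Set $Y^\pi_n=\xi^\pi$ and, for $i<n$,

$$Z^\pi_i=h_i^{-1/2}\,\mathbb E_i[Y^\pi_{i+1}G_i^R],\qquad Y^\pi_i=\mathbb E_i[Y^\pi_{i+1}]+h_if\big(X^\pi_i,Y^\pi_i,\varphi_i(Z^\pi_i)\big).$$

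The scheme of [3] corresponds to $R=\log n$ and $N_i=\rho n^\alpha$ with a constant $\rho>0$. We measure the error by

$$\mathrm{Err}_p=\Big\|\max_{i\le n}|Y_{t_i}-Y_i^\pi|\Big\|_p+\Big\|\Big(\sum_{i<n}\int_{t_i}^{t_{i+1}}|Z_s-Z^\pi_i|^2ds\Big)^{1/2}\Big\|_p .$$

**Theorem 1.2.** There is $\kappa_0\in(0,1]$, depending only on $K$ and $T$, with the following property. Let $\kappa\le\kappa_0$, and let $\Phi$ be $\beta$-Hölder with constant $K$, where $0<\beta\le1$. Then, for all $p\ge2$ and $r>0$,

$$\mathrm{Err}_p\le C\Big(\|\xi-\xi^\pi\|_q+h^{\beta/2}+\big(Nh^{(1-\beta)/2}\big)^{-r}+e^{-R^2/4}\Big),$$

where $q<\infty$ and $C$ depend only on $K,T,d,p,r$.

**Corollary 1.3.** In the Markovian case, let $g$ be $\beta$-Hölder with constant $K$, and let $2\log(1/h)\le R^2\le\infty$. Assume one of the following:

1. $N_i\equiv N$ and $h^{-(1-\beta)/2-\varepsilon}\le N\le\kappa_0h^{-1/2}$ for a fixed $\varepsilon>0$;
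2. $\sigma$ is bounded and $N_i\equiv\infty$.

Then $\mathrm{Err}_p\le C_ph^{\beta/2}$ for every $p\ge2$ and all sufficiently small $h$.

For large $n$, the parameters of [3] fall under case 1 with $\beta=1$. Hence **Theorem 1.1 of [3] holds with $\eta=0$**. The exponent $\beta/2$ cannot be improved (Proposition 4.1).

In view of case 2, one may hope that the generator never needs to be truncated. Our second theorem disproves this. It also shows that $h^{-1/2}$ is the exact order of the largest admissible truncation level.

**Theorem 1.4.** Let $d=T=x_0=1$, $b=0$, $\sigma(x)=x$ and $f(x,y,z)=z^2/2$. There is a bounded Lipschitz function $g$ with the following property. For every $H>0$ there is $\kappa_H$ such that, on the uniform grid with $n=4^{3^m}$ steps and with $N_i\equiv N$,

$$Y_0^\pi\ge H\qquad\text{whenever}\qquad \min(m,\,R,\,N\sqrt h)\ge\kappa_H .$$

The values $N=\infty$ and $R=\infty$ are allowed.

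In this example $Y_0=\log\mathbb Ee^{g(X_1)}$ is finite. Yet $\limsup_nY_0^\pi=+\infty$ for the classical BTZ scheme, and also for the scheme of [3] with any $\alpha>1/2$.

For the upper bound we follow the strategy of [3]: the exact solution is viewed as a perturbed scheme, and stability comes from linearization and BMO estimates. There are two main differences. First, our linearization weights can be negative, so neither the comparison theorem nor the change of measure of [3] is available. We use an entropy inequality and a reverse Hölder inequality for signed weights instead. Second, we bound the sum of the local errors in every $L^p(\mathbb P)$, linearly in the Lipschitz constant of $\Phi$. This removes the loss $\eta$. It also lets us treat Hölder data by Lipschitz approximation, as in [16].

Section 2 contains the a priori and stability estimates. Section 3 proves Theorem 1.2 and Corollary 1.3. Section 4 proves the optimality of the rate and Theorem 1.4. Some kernel estimates are deferred to the Appendix.

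## 2. Preliminary results

We write $\|U\|_{\mathcal S^p}=\|\sup_t|U_t|\|_p$ and $\|V\|_{\mathcal H^p}=\|(\int_0^T|V_s|^2ds)^{1/2}\|_p$, and

$$\|V\|_{\rm BMO}^2=\sup_\tau\Big\|\mathbb E\Big[\int_\tau^T|V_s|^2ds\,\Big|\,\mathcal F_\tau\Big]\Big\|_\infty,$$

where $\tau$ runs over stopping times. Sequences indexed by the grid are identified with step processes. Constants $C$ may depend on the integrability exponents, but never on $\pi$, $(N_i)$ or $R$.

### 2.1. Classical estimates

We use the following known facts.

**(F1)** [12] For all $p\ge2$, $\|X\|_{\mathcal S^p}\le C$, $\|X_t-X_s\|_p\le C|t-s|^{1/2}$ and $\|X_{t_i}-X_i^\pi\|_p\le Ch^{1/2}$. The maximal distance between two Euler schemes started at the same grid time from $x$ and $x'$ is at most $C|x-x'|$ in $L^p$; see also [3, Appendix].

**(F2)** [13, 2] Equation (1.2) has a unique solution with $Y$ bounded and $Z\in\mathcal H^2$. The norms $\|Y\|_{\mathcal S^\infty}$ and $\|Z\|_{\rm BMO}$ are bounded in terms of $K$ and $T$.

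**(F3)** [11, Chapters 2–3] If $\|\gamma\|_{\rm BMO}\le B$, then $\|\gamma\|_{\mathcal H^p}\le C_pB$, and the stochastic exponential $\mathcal E$ of $\int\gamma\,dW$ is a martingale. For some $\epsilon,C>0$ depending only on $B$,

$$\mathbb E[(\mathcal E_T/\mathcal E_t)^{1+\epsilon}\mid\mathcal F_t]\le C,\qquad \mathbb E[\mathcal E_T^{-\epsilon}]\le C .$$

**(F4)** (Garsia–Neveu lemma, [5, Chapter VI].) Let $(a_i)$ be nonnegative and adapted to a finite filtration. If $\mathbb E_k\sum_{i\ge k}a_i\le\mathbb E_k\Gamma$ for all $k$, then $\|\sum_ia_i\|_p\le p\|\Gamma\|_p$ for $p\ge1$. In particular, $\|\sum_i\mathbb E_ic_i\|_p\le p\|\sum_ic_i\|_p$ for arbitrary nonnegative random variables $c_i$.

The next estimate is also classical; compare [2].

**Lemma 2.1.** Let $|a|\le B$ and $\|\gamma\|_{\rm BMO}\le B$. Suppose that $(U,V)\in\bigcap_p\mathcal S^p\times\mathcal H^p$ solves

$$U_t=U_T+\int_t^T(a_sU_s+\gamma_s\cdot V_s+c_s)\,ds-\int_t^TV_s\,dW_s ,$$

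and put $\Xi=|U_T|+\int_0^T|c_s|ds$. For each $p\ge2$ there are $q$ and $C$, depending only on $p,B,T$, such that $\|U\|_{\mathcal S^p}+\|V\|_{\mathcal H^p}\le C\|\Xi\|_q$.

*Proof.* Girsanov's theorem, (F3) and Hölder's inequality give $|U_t|\le C\,\mathbb E[\Xi^{q_0}\mid\mathcal F_t]^{1/q_0}$ with $q_0=1+1/\epsilon$. Doob's inequality then bounds $S=\sup_t|U_t|$. By Itô's formula,

$$\tfrac12\int_0^T|V_s|^2ds\le S^2\Big(1+2BT+2\int_0^T|\gamma_s|^2ds\Big)+2S\Xi+2\Big|\int_0^TU_sV_s\,dW_s\Big| .$$

The last term has $L^{p/2}$ norm at most $C\|S\|_p\|V\|_{\mathcal H^p}$. We conclude with (F3) and the inequalities of Hölder and Young. ∎

### 2.2. A priori estimates for the scheme

The coordinates of $G_i^R$ are independent and symmetric, and they are dominated in absolute value by those of $G_i$. So, for $\mathcal F_{t_i}$-measurable $\theta$,

$$\mathbb E_i[\theta\cdot G_i^R]=0,\qquad\mathbb E_i(\theta\cdot G^R_i)^2\le|\theta|^2,\qquad\mathbb E_i(\theta\cdot G_i^R)^4\le3|\theta|^4.\tag{2.1}$$

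By the Cauchy–Schwarz inequality, for $\eta\in L^2$ and $\mathcal F_{t_i}$-measurable $y$,

$$|\mathbb E_i[\eta G_i^R]|^2\le\mathrm{Var}_i(\eta)\le\mathbb E_i\eta^2-y^2+2|y|\,|y-\mathbb E_i\eta| .\tag{2.2}$$

Note also that $h\le\kappa^2$, since $N_i\ge1$. In the rest of Section 2, $X^\pi$ may be replaced by any adapted sequence, and the recursion may be stopped at any index.

**Proposition 2.2.** Put $m=(K+2)e^{2KT}$ and $\lambda=8(2K+1)$. If $2m\lambda^3\kappa^2\le1$, then for all $i$,

$$|Y_i^\pi|\le m,\qquad\mathbb E_i\sum_{j\ge i}h_j|\varphi_j(Z_j^\pi)|^2\le B_0,$$

where $B_0$ depends only on $K$ and $T$.

*Proof.* 1. Suppose that $|Y^\pi_{i+1}|\le m$. Fix a sign, and set

$$\eta=\pm Y^\pi_{i+1},\qquad\omega=\pm\sqrt{h_i}\,\varphi_i(Z_i^\pi).$$

Then $|\omega|\le\kappa$ and $\omega\cdot\mathbb E_i[\eta G_i^R]\ge|\omega|^2$. Let $x=\frac\lambda2\,\omega\cdot G_i^R$, and let $\bar x$ be its projection on $[-1,1]$. By symmetry, $1+\bar x$ is a conditional probability density. The Gibbs variational inequality gives

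$$\log\mathbb E_ie^{\lambda\eta}\ge\lambda\mathbb E_i[(1+\bar x)\eta]-\mathbb E_i[(1+\bar x)\log(1+\bar x)].$$

We have $(1+\bar x)\log(1+\bar x)\le\bar x+x^2$ and $|x-\bar x|\le x^4$. Hence, by (2.1),

$$\frac1\lambda\log\mathbb E_ie^{\lambda\eta}\ge\mathbb E_i\eta+\frac\lambda4|\omega|^2-\frac3{16}m\lambda^4|\omega|^4\ge\mathbb E_i\eta+(2K+1)|\omega|^2 .$$

Together with (1.3), this yields

$$\pm Y_i^\pi+|\omega|^2\le\frac1\lambda\log\mathbb E_ie^{\pm\lambda Y^\pi_{i+1}}+Kh_i(2+|Y_i^\pi|).\tag{2.3}$$

2. Since $Kh\le1/2$, inequality (2.3) implies $2+\|Y_i^\pi\|_\infty\le e^{2Kh_i}(2+\|Y^\pi_{i+1}\|_\infty)$. By backward induction, $2+|Y_i^\pi|\le m$ and (2.3) hold for all $i$.

Now take the sign $+$ in (2.3), exponentiate, and use $e^u\ge1+u$. We get

$$\lambda e^{-\lambda m}h_i|\varphi_i(Z_i^\pi)|^2\le\mathbb E_ie^{\lambda Y_{i+1}^\pi}-e^{\lambda Y_i^\pi}+\lambda Kme^{\lambda m}h_i .$$

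Summation gives the second estimate. ∎

### 2.3. Stability of the scheme

The following lemma replaces the reverse Hölder inequality for positive exponential martingales that is used in [3].

**Lemma 2.3.** Let $(\theta_i)$ be adapted, with $U_i:=\mathbb E_i\sum_{j\ge i}|\theta_j|^2\le B$ for all $i$. Put $\epsilon=e^{-4B}/2$ and $s=1+\epsilon/4$. If $216|\theta_i|^2\le\epsilon$ for all $i$, then

$$\mathbb E_i\prod_{j\ge i}|1+\theta_j\cdot G_j^R|^s\le2 .$$

*Proof.* 1. Write $x=\theta_i\cdot G_i^R$, $a=|\theta_i|^2$ and $w=\max(|1+x|,1/2)^s$. We have the pointwise bounds

$$w\le1+sx+2(s-1)x^2+36x^4,\qquad-\log w\le s(x^2-x).$$

The first follows from Taylor's formula if $|x|\le1/2$, and from $w\le(1+|x|)^2$ otherwise. The second follows from $\log(1+x)\ge x-x^2$ if $x\ge-1/2$, and from $\log2<3/4$ otherwise. By (2.1),

$$\mathbb E_iw\le1+\epsilon a,\qquad\mathbb E_i[w-1-\log w]\le3a .$$

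2. Let $\tau=4(U_{i+1}-U_i)$, so that $\mathbb E_i\tau=-4a$. The inequality $e^u\ge1+u$ with $u=\log w-\tau$ gives

$$w(1-e^{-\tau})\le\tau+w-1-\log w .$$

Thus $\mathbb E_i[w(1-e^{-\tau})]\le-a$. For $V_i=2-e^{-4U_i}\in[1,2]$ we obtain

$$\mathbb E_i[wV_{i+1}]=V_i\,\mathbb E_iw+e^{-4U_i}\,\mathbb E_i[w(1-e^{-\tau})]\le V_i+2\epsilon a-e^{-4B}a=V_i .$$

Since $V_n=1$, iteration proves the lemma. ∎

A *perturbed scheme with constant $B$* is a bounded adapted sequence $(\tilde Y_i)$ such that $\tilde Z_i:=h_i^{-1/2}\mathbb E_i[\tilde Y_{i+1}G_i^R]$ satisfies $\mathbb E_i\sum_{j\ge i}h_j|\varphi_j(\tilde Z_j)|^2\le B$ for all $i$. Its perturbations $\zeta_i$ are defined by

$$\tilde Y_i=\mathbb E_i\tilde Y_{i+1}+h_if\big(X_i^\pi,\tilde Y_i,\varphi_i(\tilde Z_i)\big)+\zeta_i .$$

**Proposition 2.4.** For every $B$ there is $\kappa_0=\kappa_0(K,T,B)\in(0,1]$ with the following property. If $\kappa\le\kappa_0$ and $p\ge2$, then every perturbed scheme with constant $B$ satisfies

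$$\Big\|\max_i|\tilde Y_i-Y^\pi_i|\Big\|_p+\|\tilde Z-Z^\pi\|_{\mathcal H^p}\le C\|\Xi\|_q,\qquad\Xi=|\tilde Y_n-\xi^\pi|+\sum_{i<n}|\zeta_i| .$$

Here $q$ and $C$ depend only on $K,T,B,p$.

*Proof.* 1. Take $\kappa_0$ small enough for Proposition 2.2 to apply. Put $\delta Y=\tilde Y-Y^\pi$ and $\delta Z=\tilde Z-Z^\pi$. Since $\varphi_i$ is $1$-Lipschitz, the usual difference quotients give

$$\delta Y_i=\mathbb E_i\delta Y_{i+1}+h_ia_i\delta Y_i+\sqrt{h_i}\,\theta_i\cdot\delta Z_i+\zeta_i,\tag{2.4}$$

with adapted coefficients satisfying

$$|a_i|\le K,\qquad|\theta_i|\le K\sqrt{h_i}\,\big(1+|\varphi_i(Z_i^\pi)|+|\varphi_i(\tilde Z_i)|\big).$$

Therefore $|\theta_i|\le3K\kappa$ and $\mathbb E_i\sum_{j\ge i}|\theta_j|^2\le3K^2(T+B_0+B)$. After decreasing $\kappa_0$, Lemma 2.3 applies.

2. Equation (2.4) reads

$$(1-h_ia_i)\delta Y_i=\mathbb E_i[(1+\theta_i\cdot G_i^R)\delta Y_{i+1}]+\zeta_i .$$

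We take absolute values and iterate, using $\mathbb E_j|1+\theta_j\cdot G_j^R|\ge1$. This gives

$$|\delta Y_i|\le e^{2KT}\,\mathbb E_i\Big[\Xi\prod_{j\ge i}|1+\theta_j\cdot G^R_j|\Big]\le2e^{2KT}\,\mathbb E_i[\Xi^{s'}]^{1/s'},$$

where $s'$ is conjugate to $s$. Doob's inequality gives the required bound on $S=\max_i|\delta Y_i|$.

3. By (2.2), (2.4) and Young's inequality,

$$\tfrac12h_i|\delta Z_i|^2\le\mathbb E_i|\delta Y_{i+1}|^2-|\delta Y_i|^2+2(Kh_i+|\theta_i|^2)|\delta Y_i|^2+2|\delta Y_i||\zeta_i| .$$

Hence, for every $k$,

$$\tfrac12\,\mathbb E_k\sum_{i\ge k}h_i|\delta Z_i|^2\le\mathbb E_k\Big[S^2\Big(1+2KT+2\sum_i|\theta_i|^2\Big)+2S\Xi\Big].$$

By (F4), all moments of $\sum_i|\theta_i|^2$ are bounded. A second application of (F4), followed by Hölder's inequality and step 2, bounds $\delta Z$. ∎

## 3. Convergence analysis

Throughout this section, $\Phi'$ is an $\ell$-Lipschitz functional with $|\Phi'|\le K$ and $\ell\ge1$. We denote by $(Y',Z')$ the solution of (1.2) with terminal value $\Phi'(X)$, and we put $f_s=f(X_s,Y_s',Z_s')$. **No constant $C$ depends on $\ell$.**

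### 3.1. The exact solution as a perturbed scheme

Set $\tilde Y_i=Y'_{t_i}$. By (2.2),

$$h_i|\tilde Z_i|^2\le\mathbb E_i\tilde Y_{i+1}^2-\tilde Y_i^2+2|\tilde Y_i|\,\mathbb E_i\int_{t_i}^{t_{i+1}}|f_s|ds .$$

Summing, and using (F2) and (1.3), we find $B\ge B_0$, depending only on $K$ and $T$, such that

$$\mathbb E_i\sum_{j\ge i}h_j|\tilde Z_j|^2\le B\quad\text{for all }i.\tag{3.1}$$

So $\tilde Y$ is a perturbed scheme with constant $B$, and

$$\zeta_i=\mathbb E_i\int_{t_i}^{t_{i+1}}\Big(f_s-f\big(X_i^\pi,Y'_{t_i},\varphi_i(\tilde Z_i)\big)\Big)ds.\tag{3.2}$$

From now on, $\kappa_0$ is the constant of Proposition 2.4 for this $B$.

### 3.2. Regularity

We need Zhang's path regularity theorem [18] in $\mathcal H^p$, with the sum over the grid inside the $L^p$ norm. Put $\bar Z_i=h_i^{-1}\mathbb E_i\int_{t_i}^{t_{i+1}}Z'_sds$ and $Z^*=\operatorname{ess\,sup}_t|Z'_t|$.

**Proposition 3.1.** For all $p\ge2$, we have $\|Z^*\|_p\le C\ell$ and $\|Z'-\bar Z\|_{\mathcal H^p}\le C\ell h^{1/2}$.

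*Proof.* 1. Assume first that $b,\sigma,f$ are smooth with bounded derivatives. Assume also that $\Phi'(X)=\psi(X_{r_1},\dots,X_{r_k})$, where $0=r_0<\dots<r_k=T$ and $\psi$ is smooth with $\sum_j|\partial_j\psi|\le\ell$.

Let $\nabla X$ be the derivative of the flow and $\Sigma_t=(\nabla X_t)^{-1}\sigma(X_t)$. Both $\nabla X$ and its inverse solve linear SDEs with coefficients bounded in terms of $K$ and $d$. Therefore

$$\|\nabla X\|_{\mathcal S^p}+\|\Sigma\|_{\mathcal S^p}\le C,\qquad\|\Sigma_t-\Sigma_s\|_p\le C|t-s|^{1/2}.\tag{3.3}$$

Evaluate $a=\partial_yf$, $\gamma=\partial_zf$ and $c=\partial_xf\,\nabla X$ along $(X,Y',Z')$. By (H), (F2) and (F3), the quantities $|a|$, $\|\gamma\|_{\rm BMO}$ and $\|\int_0^T|c_s|ds\|_p$ are at most $C$.

For $1\le j\le k+1$, let $(U^j,V^j)$ solve, componentwise, the linear BSDE of Lemma 2.1 with these coefficients and terminal value $\sum_{l\ge j}\partial_l\psi\,\nabla X_{r_l}$. Set $(U,V)=(U^j,V^j)$ on $[r_{j-1},r_j)$, and $U_T=0$. The Malliavin derivative of $X$ is $D_tX_s=\nabla X_s\Sigma_t\mathbf 1_{t\le s}$. Hence the identity $Z'_t=D_tY'_t$ of [6, Proposition 5.3] gives, as in [18],

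$$Z'_t=U_t\Sigma_t\qquad dt\otimes d\mathbb P\text{-a.e.}$$

We work with this version of $Z'$.

2. Let $d\mathbb Q=\mathcal E_T\,d\mathbb P$, with $\mathcal E$ as in (F3). The jump of $U$ at $r_j$ is $-J_j$, where

$$J_j=U^j_{r_j}-U^{j+1}_{r_j}=\mathbb E^{\mathbb Q}\Big[e^{\int_{r_j}^Ta_sds}\,\partial_j\psi\,\Big|\,\mathcal F_{r_j}\Big]\nabla X_{r_j}.$$

By (F4) under $\mathbb Q$, the sum $\sum_j\mathbb E^{\mathbb Q}[|\partial_j\psi|\mid\mathcal F_{r_j}]$ has $L^p(\mathbb Q)$ norm at most $p\ell$, for every $p$. Hölder's inequality and the bound $\mathbb E[\mathcal E_T^{-\epsilon}]\le C$ transfer these moment bounds to $\mathbb P$. With (3.3), we get $\|\sum_j|J_j|\|_p\le C\ell$.

The continuous process $U_t+\sum_{r_j\le t}J_j$ solves the equation of Lemma 2.1 with terminal value $\sum_jJ_j$ and source $c_t-a_t\sum_{r_j\le t}J_j$. Consequently $U=U_0+A+\int V\,dW$, where $A$ has finite variation and

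$$\|U\|_{\mathcal S^p}+\|V\|_{\mathcal H^p}+\Big\|\int_0^T|dA_s|\Big\|_p\le C\ell.\tag{3.4}$$

In particular, $\|Z^*\|_p\le C\ell$.

3. We have

$$\sum_i\int_{t_i}^{t_{i+1}}|U_t-U_{t_i}|^2dt\le h\int_0^1\sum_i|U_{t_i+uh_i}-U_{t_i}|^2\,du .$$

Fix $u$. The square root of the sum on the right is at most $\int_0^T|dA_s|$ plus the square function of the martingale $\int V\,dW$ sampled at the times $t_i$ and $t_i+uh_i$. By Burkholder's inequality and (3.4), its $L^p$ norm is at most $C\ell$. By Minkowski's inequality, the left-hand side has $L^{p/2}$ norm at most $C\ell^2h$.

Now write $Z'_t-Z'_{t_i}=(U_t-U_{t_i})\Sigma_t+U_{t_i}(\Sigma_t-\Sigma_{t_i})$. Hölder's inequality, (3.3) and (3.4) give

$$\Big\|\sum_i\int_{t_i}^{t_{i+1}}|Z'_t-Z'_{t_i}|^2dt\Big\|_{p/2}\le C\ell^2h .$$

Since $h_i|\bar Z_i-Z'_{t_i}|^2\le\mathbb E_i\int_{t_i}^{t_{i+1}}|Z'_t-Z'_{t_i}|^2dt$, the second estimate follows from (F4).

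4. In the general case we approximate the data as follows.

- The functions $b^k,\sigma^k$ are mollifications of $b,\sigma$ at scale $1/k$.
- The function $f^k$ is obtained by projecting $z$ on the ball of radius $k$ and then mollifying at scale $1/k$.
- The function $\psi^k$ is obtained by evaluating $\Phi'$ on the polygonal path through $(0,x_0)$ and $(jT/k,x_j)_{1\le j\le k}$, and mollifying at scale $1/k$.

The function $\psi^k$ is $\ell$-Lipschitz for the norm $\max_j|x_j|$, so $\sum_j|\partial_j\psi^k|\le\ell$. These data satisfy the conditions of step 1, and they satisfy (H) with a constant independent of $k$.

Let $(X^k,Y^k,Z^k)$ be the corresponding solutions. Then $X^k\to X$ in every $\mathcal S^p$. Apply Lemma 2.1 to $(Y^k-Y',Z^k-Z')$, with source $f^k(X^k,Y',Z')-f(X,Y',Z')$. This source tends to zero in measure and is dominated by $C(1+|Z'|^2)$. The terminal difference is bounded and tends to zero in probability. So $Z^k\to Z'$ in every $\mathcal H^p$. Both estimates pass to the limit by Fatou's lemma along a subsequence. ∎

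### 3.3. Discretization error

**Proposition 3.2.** Let $\kappa\le\kappa_0$. For all $p\ge2$ and $r>0$, there is $q<\infty$, depending only on $K,T,p$, such that

$$\mathrm{Err}_p\le C\Big(\|\xi-\xi^\pi\|_q+\|\xi-\Phi'(X)\|_q+\ell h^{1/2}+(\ell/N)^r+e^{-R^2/4}\Big).$$

*Proof.* 1. By linearization and Lemma 2.1,

$$\|Y-Y'\|_{\mathcal S^p}+\|Z-Z'\|_{\mathcal H^p}\le C\|\xi-\Phi'(X)\|_q .$$

Put $\Delta=\ell h^{1/2}+(\ell/N)^r+e^{-R^2/4}$. By Proposition 2.4, it remains to prove that, for every $p\ge2$,

$$\|Z'-\tilde Z\|_{\mathcal H^p}+\Big\|\sum_i|\zeta_i|\Big\|_p\le C\Delta .\tag{3.5}$$

We will use that $\|Z'\|_{\mathcal H^p}+\|\tilde Z\|_{\mathcal H^p}\le C$, by (F2)–(F4) and (3.1). Since $|f_s|\le C(1+Z^*)(1+|Z'_s|)$, Proposition 3.1 gives

$$\|f_\cdot\|_{\mathcal H^p}\le C\ell,\qquad\|Y'_t-Y'_s\|_p\le C\ell|t-s|^{1/2}.\tag{3.6}$$

2. The equation for $Y'$ and the Itô isometry give

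$$\sqrt{h_i}\,(\tilde Z_i-\bar Z_i)=\mathbb E_i\Big[(G_i^R-G_i)\int_{t_i}^{t_{i+1}}Z'_s\,dW_s\Big]-\mathbb E_i\Big[G_i^R\int_{t_i}^{t_{i+1}}f_s\,ds\Big].$$

The coordinates of $G_i^R-G_i$ are independent and centered, with variance

$$\sqrt{2/\pi}\int_0^\infty t^2e^{-(R+t)^2/2}dt\le e^{-R^2/2}.$$

Hence

$$h_i|\tilde Z_i-\bar Z_i|^2\le2\,\mathbb E_i\int_{t_i}^{t_{i+1}}\big(e^{-R^2/2}|Z'_s|^2+h|f_s|^2\big)ds .$$

By (F4), (3.6) and Proposition 3.1, we obtain $\|Z'-\tilde Z\|_{\mathcal H^p}\le C\Delta$.

Let $\hat Z_i=\varphi_i(\tilde Z_i)$. For almost every $s\in[t_i,t_{i+1})$,

$$|Z'_s-\hat Z_i|\le|Z'_s-\tilde Z_i|+(|Z'_s|-N)^+\le|Z'_s-\tilde Z_i|+|Z'_s|(Z^*/N)^r .$$

So we also have $\|Z'-\hat Z\|_{\mathcal H^p}\le C\Delta$.

3. By (3.2), (H) and (F4), $\|\sum_i|\zeta_i|\|_p$ is at most $pK$ times the $L^p$ norm of

$$\int_0^T\Big((1+|Z'_s|^2)|X_s-X_s^\pi|+|Y'_s-\tilde Y_s|+(1+|Z'_s|+|\tilde Z_s|)\,|Z'_s-\hat Z_s|\Big)ds .$$

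The first term contributes at most

$$\|1+Z^*\|_{3p}\;\big\|1+|Z'|\big\|_{\mathcal H^{3p}}\;\|X-X^\pi\|_{\mathcal H^{3p}}\le C\ell h^{1/2}.$$

The second contributes at most $C\ell h^{1/2}$, by (3.6). The third contributes at most $C\|Z'-\hat Z\|_{\mathcal H^{2p}}\le C\Delta$. This proves (3.5). ∎

### 3.4. Proofs of Theorem 1.2 and Corollary 1.3

*Proof of Theorem 1.2.* Take $\ell=Kh^{(\beta-1)/2}\ge1$ and

$$\Phi'(x)=\inf_{x'}\{\Phi(x')+\ell\|x-x'\|_\infty\}.$$

This functional is $\ell$-Lipschitz and bounded by $K$. Moreover,

$$0\le\Phi-\Phi'\le\sup_{t\ge0}(Kt^\beta-\ell t)\le Kh^{\beta/2}.$$

Proposition 3.2 gives the result. ∎

*Proof of Corollary 1.3.* By (F1), $\|\xi-\xi^\pi\|_q\le Ch^{\beta/2}$. Also $e^{-R^2/4}\le h^{1/2}$. Case 1 follows by taking $r=1/\varepsilon$.

For case 2, let $h\le\kappa_0^2$ and consider first the scheme with $N_i=\kappa_0/\sqrt{h_i}$. By Theorem 1.2 with $r=1$, its error is at most $Ch^{\beta/2}$. We show that its truncation is never active.

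We have $Y_i^\pi=u_i(X_i^\pi)$, where $u_i(x)$ is the value of the scheme started from $x$ at time $t_i$. Regard the scheme started from $x'$ as a perturbation of the one started from $x$. Its constant is $B_0\le B$, and

$$|\zeta_j|\le Kh_j\big(1+|\varphi_j(\tilde Z_j)|^2\big)\,|X_j^{\pi,x}-X_j^{\pi,x'}|.$$

Proposition 2.4, (F1) and (F4) give $|u_i(x)-u_i(x')|\le C(|x-x'|^\beta+|x-x'|)$. The functions $u_i$ are uniformly bounded, so they are uniformly $\beta$-Hölder.

Since $\sigma$ is bounded, (2.2) now gives

$$\sqrt{h_i}\,|Z_i^\pi|\le\mathrm{Var}_i\big(u_{i+1}(X^\pi_{i+1})\big)^{1/2}\le Ch^{\beta/2}\le\kappa_0$$

for small $h$. So this scheme coincides with the one for $N_i\equiv\infty$. ∎

**Remark 3.3.** (i) Bounded Lipschitz functionals are dense in $L^q$ of the law of $X$. By Proposition 3.2, $\mathrm{Err}_p\to0$ for *every* bounded Borel $\Phi$, provided that $\kappa\le\kappa_0$, $N,R\to\infty$ and $\xi^\pi\to\xi$ in probability. This covers every bounded $g$ that is almost surely continuous at $X_T$.

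(ii) Theorem 1.2 also holds for the explicit scheme, in which $\mathbb E_iY^\pi_{i+1}$ replaces $Y_i^\pi$ inside $f$. Indeed, the proof of Proposition 2.2 applies to it after the same replacement in the last term of (2.3). It is then a perturbed scheme with $|\zeta_i|\le Ch\,h_i(1+|\varphi_i(\tilde Z_i)|^2)$. By Proposition 2.4, it differs from the implicit scheme by $O(h)$.

## 4. Sharpness of the results

### 4.1. Optimality of the rate

**Proposition 4.1.** Let $d=1$, $X=W$ and $f=0$. Let $g=\cos$ if $\beta=1$, and let $g(x)=\sum_{k\ge0}2^{-k\beta}\cos(2^kx)$ if $\beta<1$. On a uniform grid with $h\le1$, every adapted sequence $(z_i)$ satisfies $\|Z-z\|_{\mathcal H^2}\ge ch^{\beta/2}$, with $c>0$ independent of $h$.

These functions are bounded and $\beta$-Hölder; for $\beta<1$, $g$ is the Weierstrass function.

*Proof.* Write $g=\sum_kc_k\cos(\omega_k\cdot)$ with $c_k\ge0$. Then $Z_t=\partial_xu(t,W_t)$, where $u(t,x)=\sum_kc_ke^{-\omega_k^2(T-t)/2}\cos(\omega_kx)$. This process is a martingale on $[0,T)$, with $dZ_t=\partial_x^2u(t,W_t)\,dW_t$.

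We have $\mathbb E[\cos(\omega W_t)\cos(\omega'W_t)]\ge0$ and $\mathbb E\cos^2(\omega W_t)\ge1/2$. Hence, for every $k$,

$$\mathbb E\int_{t_i}^{t_{i+1}}|Z_t-z_i|^2dt\ge\mathbb E\int_{t_i}^{t_{i+1}}|Z_t-Z_{t_i}|^2dt\ge\tfrac14c_k^2\omega_k^4e^{-\omega_k^2(T-t_i)}h_i^2 .$$

If $\beta=1$, sum over $i$. If $\beta<1$, take $i=n-1$ and choose $k$ with $1\le\omega_k^2h<4$. ∎

For $\beta=1$, the same proof gives the lower bound $cn^{-1/2}$ on every grid with $n$ steps. For $\beta<1$, we do not study whether nonuniform grids improve the rate under ellipticity, as they do in [7].

### 4.2. Divergence above the threshold

We now work in the setting of Theorem 1.4, so $\kappa=N/\sqrt n$. The idea is as follows. Near $x=\sqrt n$, one Euler step has size of order one, and a high Lipschitz bump placed there makes the scheme unstable. The forward process is very unlikely to visit this region. However, the instability forms a front that travels to $x_0$ in $O(\sqrt n\log n)$ steps.

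Let $G$ be a standard Gaussian variable and $\Lambda=\sqrt n\log|1+G/\sqrt n|$. Define

$$Pv(y)=\mathbb E[v(y+\Lambda)],\qquad Dv(y)=\mathbb E[v(y+\Lambda)G^R],\qquad F(w)=\tfrac12(|w|\wedge\kappa)^2 .$$

Since $X^\pi_{i+1}=X_i^\pi(1+G_i/\sqrt n)$, for even $g$ we have $Y_i^\pi=u_{n-i}(\sqrt n\log|X_i^\pi|)$, where now

$$u_0(y)=g(e^{y/\sqrt n}),\qquad u_{k+1}=Pu_k+F(Du_k).\tag{4.1}$$

In particular, $Y_0^\pi=u_n(0)$. With $\chi(y)=(1-|y|)^+$, we introduce local averages and a weighted norm:

$$\langle v\rangle_s=\int v(y)\chi(y-s)\,dy,\qquad\|v\|_*=\sup_{s\in\mathbb R}e^{-s}\langle|v|\rangle_s .$$

The next lemma is proved in the Appendix. From here on, $c$ and $C$ denote positive absolute constants.

**Lemma 4.2.** (i) There is an absolute constant $C_0\ge1$ such that $\|\Lambda\|_2\le C_0$ and

$$|Pv(y)|+3|Dv(y)|\le C_0\|v\|_*\,e^{y-1}.$$

(ii) For each $r\ge0$ there is $\delta_r\in(0,1]$ with the following property. If $n,R\ge1/\delta_r$, $\|v\|_*\le2$ and $\langle v\rangle_0\ge1/2$, then $\langle\mathbf 1_{\{|Dv|\ge\delta_r\}}\rangle_{-r}\ge1/2$.

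(iii) For $n$ large, $n/2\le j\le n$, $|s|\le\sqrt n\log n$ and $v\ge0$,

$$P^jv(0)\ge cn^{-1/2}e^{-Cs^2/n}\langle v\rangle_s .$$

### 4.3. Proof of Theorem 1.4

Put $A_*=(4C_0/\delta_0^2)^4$, $a=2e^3A_*$ and $x_l=2^{3^l}$. We take

$$g(x)=a\sum_{l\ge1}\chi(|x|-x_l).$$

The bumps have disjoint supports, so $0\le g\le a$ and $g$ is $a$-Lipschitz. Let $n=x_m^2=4^{3^m}$.

Fix $B\ge A_*$ and put $r=\log(4C_0\sqrt B)$. We show that

$$Y_0^\pi\ge cB/\log B\tag{4.2}$$

when $m$, $R$ and $\kappa$ are large enough in terms of $B$. Since $B$ is arbitrary, this proves the theorem. In particular, we assume $n,R\ge1/(\delta_0\wedge\delta_r)$ and $\kappa\ge a\vee\delta_r^{-2}$.

**1. The first $m-1$ bumps are stable.** Let $\bar u_k$ solve the recursion in (4.1), starting from

$$\bar u_0(y)=a\sum_{l<m}\chi(e^{y/\sqrt n}-x_l).$$

Let $\epsilon_k$ be the Lipschitz constant of $\bar u_k$. Since $x_{m-1}=n^{1/6}$, we have $\epsilon_0\le2an^{-1/3}$. Since $G^R$ is centered, $|D\bar u_k|\le C_0\epsilon_k$.

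For any $y,y'$ there is therefore a number $\theta$, with $|\theta|\le C_0\epsilon_k$, such that

$$\bar u_{k+1}(y)-\bar u_{k+1}(y')=\mathbb E\big[(\bar u_k(y+\Lambda)-\bar u_k(y'+\Lambda))(1+\theta G^R)\big].$$

Using $|1+x|\le1+x+2x^4$, we get $\epsilon_{k+1}\le\epsilon_k(1+6C_0^4\epsilon_k^4)$. Since $n\epsilon_0^4\to0$, induction gives $\epsilon_k\le2\epsilon_0$ for all $k\le n$, when $n$ is large. Thus

$$|D\bar u_k|\le1,\qquad k\le n.\tag{4.3}$$

**2. Definition of the front.** Put

$$v_k=u_k-\bar u_k,\qquad\psi_0=v_0,\qquad\psi_{k+1}=F(Dv_k).$$

Each $\psi_k$ is nonnegative and bounded. From $|F(w)-F(w')|\le(|w|\vee|w'|)|w-w'|$ we get

$$|F(w+w')-F(w)-F(w')|\le3|w||w'|.$$

With (4.3), this gives $|v_{k+1}-\psi_{k+1}|\le|Pv_k|+3|Dv_k|$. By Lemma 4.2(i),

$$\|v_{k+1}-\psi_{k+1}\|_*\le C_0\|v_k\|_* .\tag{4.4}$$

The function $\psi_0$ vanishes near $-\infty$, and $\psi_{k+1}(y)\le C\|v_k\|_*^2e^{2y}$. By induction, all these norms are finite, and the continuous function $s\mapsto e^{-s}\langle\psi_k\rangle_s$ tends to zero at $\pm\infty$. Let $s_k$ be a point where it is maximal, and set

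$$M_k=\|\psi_k\|_*,\qquad A_k=\langle\psi_k\rangle_{s_k}=M_ke^{s_k}.$$

We regard $s_k$ as the position of the front and $A_k$ as its height.

Let $s_*=\frac12\sqrt n\log n$. We have $0\le v_0\le a$, and $v_0$ vanishes on $(-\infty,s_*-2]$. Moreover, $v_0(s_*+t)\to a\chi(t)$ as $m\to\infty$, and $\int\chi^2=2/3$. So $M_0\ge\frac a2e^{-s_*}$ for large $m$. It follows that

$$s_*-3\le s_0\le s_*+1,\qquad A_*\le A_0\le a .$$

**3. The front persists.** We prove by induction that, for $k\le n$,

$$\|v_k-\psi_k\|_*\le M_k/2,\qquad A_*\le A_k\le\kappa^2 .\tag{4.5}$$

This holds for $k=0$. Assume it for some $k<n$, and put $\mu=M_{k+1}/M_k$.

*3a.* The function $v_k(s_k+\cdot)/A_k$ satisfies the hypotheses of Lemma 4.2(ii). For $t\in\{0,r\}$ we therefore have $\langle\psi_{k+1}\rangle_{s_k-t}\ge\frac14(\delta_tA_k\wedge\kappa)^2$, and so

$$\mu\ge\frac{e^t}{4A_k}\,(\delta_tA_k\wedge\kappa)^2 .$$

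If $A_k\le\kappa$, the choice $t=0$ gives $\mu\ge\delta_0^2A_k/4\ge C_0A_k^{3/4}$. If $\kappa<A_k\le\kappa^2$, the choice $t=r$ gives $\mu\ge e^r/4=C_0\sqrt B$. In both cases $\mu\ge4C_0$. By (4.4),

$$\|v_{k+1}-\psi_{k+1}\|_*\le2C_0M_k\le M_{k+1}/2 .$$

*3b.* On the support of $\chi(\cdot-s_{k+1})$, Lemma 4.2(i) gives $|Dv_k|\le C_0M_ke^{s_{k+1}}$. Hence

$$\sqrt{A_{k+1}}\le C_0M_ke^{s_{k+1}}=C_0A_{k+1}/\mu=C_0A_ke^{s_{k+1}-s_k}.\tag{4.6}$$

So $A_{k+1}\ge(\mu/C_0)^2$. By step 3a,

$$A_{k+1}\ge A_k^{3/2}\ \text{ if }A_k\le\kappa,\qquad A_{k+1}\ge B\ \text{ otherwise}.\tag{4.7}$$

Also $A_{k+1}\le\sup F\le\kappa^2$. This closes the induction.

*3c.* We record two bounds on the motion of the front:

$$s_k-s_{k+1}\le\log A_k,\qquad s_k\le s_0+\log A_k-k .\tag{4.8}$$

The first follows from (4.6) and $A_{k+1}\ge A_*\ge C_0^2$. The second follows from $M_k\ge4^kM_0$ and $A_0\ge1$.

**4. Contribution of the front to $Y_0^\pi$.** By (4.1),

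$$u_n=P^nu_0+\sum_{k=1}^nP^{n-k}F(Du_{k-1}),$$

and every term is nonnegative. By (4.3), $\psi_k\le2F(Du_{k-1})+1$, so $\langle F(Du_{k-1})\rangle_{s_k}\ge A_k/4$. Lemma 4.2(iii) then yields

$$Y_0^\pi\ge\frac c{\sqrt n}\sum_{1\le k\le n/2}A_k\,e^{-Cs_k^2/n}\,\mathbf 1_{\{|s_k|\le\sqrt n\log n\}}.\tag{4.9}$$

Put $L=(\log n)^3$. We distinguish two cases.

*4a. The case $\kappa\le e^L$.* Here $\log A_k\le2L$. By (4.8), the front moves to the left by at most $2L$ at each step, and $s_k<0$ for some $k\le n/2$.

Let $k_2$ be the first index with $s_k<0$. Let $k_1$ be the last index before $k_2$ with $s_k>\sqrt n$. For $k_1<k<k_2$ we have $0\le s_k\le\sqrt n$. Moreover, by (4.8),

$$\sum_{k_1<k<k_2}\log A_k\ge s_{k_1+1}-s_{k_2}\ge\sqrt n-2L .$$

By (4.7), $A_k\ge B$ for all $k\ge k_B$, where $k_B$ depends only on $B$. Since $2L(k_1+1)\ge s_0-\sqrt n$, we have $k_1\ge k_B$ for large $n$. Thus $A_k\ge(B/\log B)\log A_k$ for $k_1<k<k_2$. Inserting this in (4.9) proves (4.2).

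*4b. The case $e^L<\kappa\le\infty$.* Let $k$ be the first index with $A_k>e^L$. For large $n$ we have $k\ge1$. By (4.7), this index exists and satisfies $(3/2)^{k-1}\le L$. Hence $2^k\le2L^2$.

The recursion (4.1) gives $1+\|u_k\|_\infty\le(1+a)^{2^k}$. Since $A_k\le2\|u_k\|_\infty+1$, we get $\log A_k\le CL^2$. By (4.8), $|s_k-s_0|\le CL^2$, so $|s_k|\le\sqrt n\log n$. Keeping only this term in (4.9), we obtain

$$Y_0^\pi\ge cn^{-1/2}\exp\big((\log n)^3-C(\log n)^2\big).$$

This implies (4.2) for large $n$ and completes the proof. ∎

## Appendix: Proof of Lemma 4.2

Let $\varrho$ denote the standard Gaussian density.

**(i)** We have $|\log|1+x||\le2|x|$ unless $|1+x|\le1/2$. Therefore

$$\mathbb E\Lambda^2\le4+n^{3/2}\varrho(\sqrt n/2)\int_{-1/2}^{1/2}(\log|t|)^2dt\le C .$$

The equation $\Lambda=t$ means that $G=\gamma_\pm(t):=\sqrt n(\pm e^{t/\sqrt n}-1)$. Thus $Pv(y)=\int v(y+t)k_P(t)dt$ and $Dv(y)=\int v(y+t)k_D(t)dt$, with

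$$k_P(t)=e^{t/\sqrt n}\sum_\pm\varrho(\gamma_\pm(t)),\qquad k_D(t)=e^{t/\sqrt n}\sum_\pm\gamma_\pm^R(t)\,\varrho(\gamma_\pm(t)).$$

Here $\gamma_\pm^R$ is the projection of $\gamma_\pm$ on $[-R,R]$. For $t\ge0$ we have $|\gamma_\pm(t)|\ge t$. So, for all real $t$,

$$k_P(t)+|k_D(t)|\le C\min(1,e^{-2t}).$$

Insert the partition of unity $\sum_{j\in\mathbb Z}\chi(t-j)=1$ in the two integrals. The $j$th term is at most

$$C\|v\|_*\,e^{y}e^{-|j|}.\tag{A.1}$$

Summing over $j$ proves (i).

**(ii)** Suppose that the claim fails for some $r$. Then there are $n_l,R_l\ge l$, with associated operators $D_l$, and functions $v_l$ such that

$$\|v_l\|_*\le2,\qquad\langle v_l\rangle_0\ge\tfrac12,\qquad\langle\mathbf 1_{\{|D_lv_l|\ge1/l\}}\rangle_{-r}<\tfrac12 .$$

Along a subsequence, $v_l(y)dy$ converges vaguely to a signed Radon measure $\nu$. This measure satisfies $\int\chi\,d\nu\ge1/2$ and $\int\chi(\cdot-s)\,d|\nu|\le2e^s$ for all $s$.

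The kernels $k_D(t)$ converge locally uniformly to $t\varrho(t)$, and (A.1) controls the tails uniformly. Hence $D_lv_l\to(\varrho*\nu)'$ pointwise.

The function

$$\varrho*\nu(y)=\varrho(y)\int e^{yz}e^{-z^2/2}\,\nu(dz)$$

is entire and tends to $0$ as $y\to-\infty$. It is not identically zero, because $\nu\ne0$ and the Laplace transform is injective. So it is not constant, and its derivative has only isolated zeros. It follows that $\mathbf 1_{\{|D_lv_l|\ge1/l\}}\to1$ almost everywhere. By dominated convergence, this contradicts the choice of $v_l$.

**(iii)** We have $P^jv(0)=\mathbb Ev(S)$, where $S=\sqrt n\sum_{i<j}\log|1+G_i/\sqrt n|$. Write

$$G_i=\Gamma_i+\eta/\sqrt j,\qquad\eta=j^{-1/2}\sum_{i<j}G_i .$$

Then $\eta$ is standard Gaussian and independent of $(\Gamma_i)$, and $\sum_i\Gamma_i=0$. For large $n$, the event

$$\Big\{\max_i|\Gamma_i|\le\sqrt n/4,\quad\sum_i\Gamma_i^2\le4n\Big\}$$

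has probability at least $1/2$. Fix $(\Gamma_i)$ in this event, and regard $S$ as a function of $\eta\in[-n/8,n/8]$.

On this interval $|G_i|\le\sqrt n/2$, so $\sqrt n/3\le S'(\eta)\le2\sqrt n$. Also $|S(0)|\le4\sqrt n$, because $|\log(1+x)-x|\le x^2$ for $|x|\le1/2$. Thus, for large $n$, every $y$ with $|y|\le\sqrt n\log n+1$ is attained at a point $\eta$ with $|\eta|\le3|y|/\sqrt n+12$. The density of $S$ at such a $y$ is therefore at least

$$\frac1{4\sqrt n}\,\varrho\Big(\frac{3|y|}{\sqrt n}+12\Big).$$

Integrating against $v(y)\chi(y-s)\le v(y)$ proves (iii). ∎
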